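\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ts}{\tilde t}
\newcommand{\hs}{\tilde h}

\title{Extensions Between Up-and-Down Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Carroll's theorem on extensions between the up-and-down modules of a gentle algebra, which are the generic modules in the components of its representation varieties. The proof uses neither projective resolutions nor the classification of modules, and it gives the dimension of $\Ext^1$ for all values of the band parameters.
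\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

What does a general representation of a given dimension vector look like? For quivers this question goes back to Kac \cite{Kac}. In the presence of relations it has to be asked in each irreducible component of the representation variety, and Crawley-Boevey and Schr\"oer \cite{CBS} showed that the way a general module decomposes is governed by the vanishing of $\Ext^1$.

For gentle algebras there is an explicit answer. Extending work of Kra\'skiewicz and Weyman \cite{KW}, Carroll \cite{C} attached to each component a graph $\Gamma$ and a family of \emph{up-and-down modules} $M_\lambda$, with one parameter for each cycle of $\Gamma$. His main theorem \cite[Theorem 3.5]{C} says that $\Ext^1(M_\lambda,M_\mu)=0$ when $\lambda$ and $\mu$ have no entry in common, and that $\Ext^1(M_\lambda,M_\lambda)$ is a line when $\Gamma$ is a single cycle. He writes down a projective resolution of $M_\lambda$, records the resulting Hom complex in a second graph, and analyses the ends of its components case by case.

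More general tools have appeared since. Bases of $\Ext^1$ between string and band modules were found through the derived category in \cite{CPS}, and for strings also in \cite{BDMTY}. To obtain Carroll's theorem from them one must still exclude overlap and arrow extensions between the components of $\Gamma$. The geometry of the representation varieties is developed further in \cite{CC} and \cite{GLS}.

In this article we prove the theorem directly, in two steps. First, every extension splits along each color. Hence $\Ext^1$ is spanned by classes $[u,v]$ indexed by pairs of vertices of $\Gamma$ at the same level. Second, we let $u$ and $v$ walk along $\Gamma$ together, in a direction determined by their order. Each step multiplies the class by a nonzero scalar, and the class is zero if the two walks ever stop or separate. What survives is one class for each pair of identical cycles with the same parameter. Strings and bands are handled by the same argument, and the proof relies on no outside result.

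Several ingredients have earlier sources. Working one color at a time comes from \cite{CW} and from the block decomposition of \cite{GLS}. Splitting a vertex in two undoes the gluing familiar from nodal algebras \cite{BD}. Comparing two walks letter by letter is the method of Crawley-Boevey \cite{CB} and Krause \cite{Kr} for homomorphisms. Pairs of vertices, the preservation of their order, and our use of maximality all occur in \cite{C} (see Lemmas 2.7 and 2.9 there). Our contribution is to apply these ideas to cocycles, where the computation reduces to the three relations of Lemma \ref{lem:relations}.

We make explicit two conventions that the statement in \cite{C} needs. Identical cycles must carry their parameters in the same place, and the dimension at a vertex with a loop must be even. Section \ref{sec:examples} shows that the statement is false without them. All references to \cite{C} are to the arXiv version.

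\section{Preliminary Definitions}

Let $\kk$ be a field and $Q$ a finite quiver, in which an arrow $a$ goes from $ta$ to $ha$. A \emph{coloring} $c$ partitions the arrows into directed paths, and $I_c$ is the ideal generated by the paths of length two of a single color. We assume that $A=\kk Q/I_c$ is \emph{gentle}. This means that $A$ is finite-dimensional, that at most two arrows enter and at most two leave each vertex, and that each arrow has, at either end, at most one continuation giving a path in $I_c$ and at most one giving a path outside $I_c$.

At most two colors meet at a vertex $x$. Fix a \emph{sign function} $\epsilon$, which gives each color $s$ at $x$ a sign $\epsilon(x,s)$, different colors receiving different signs.

\begin{definition}
The \emph{sides} of a vertex $x$ are the pairs $(x,+)$ and $(x,-)$. The side opposite to $p$ is written $\bar p$. An arrow $a$ leaves the side $\ts a$ and enters the side $\hs a$, where
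\[
\ts a=(ta,\epsilon(ta,c(a))),\qquad \hs a=(ha,\epsilon(ha,c(a))).
\]
\end{definition}

If two arrows of one color left the same vertex, one of them would have a predecessor of that color, and this predecessor would have two continuations in $I_c$. The same applies to entering arrows. So we have the following, which is all that the proof of the main theorem uses about $A$.
\begin{itemize}
\item[(G)] At most one arrow enters, and at most one leaves, each side. The relations of $A$ are the paths $a'a$ with $\hs a=\ts a'$.
\end{itemize}
The sides are a variant of the sign functions of Butler and Ringel \cite{BR}.

\subsection{Representation Spaces}

Fix a dimension vector $\beta$. A \emph{rank map} is a function $r:Q_1\to\N$ such that $r(a)+r(a')\le\beta_x$ whenever $a$ enters and $a'$ leaves the same side of $x$. Here a missing arrow counts as having rank $0$. A rank map is \emph{maximal} if none of its values can be increased. Let $\Rep(\beta,r)$ be the variety of $A$-modules $V$ of dimension vector $\beta$ with $\operatorname{rank}V_a\le r(a)$ for all $a$. The next result is needed only for Corollary \ref{cor:dense}.

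\begin{proposition}[\cite{DCS}, \cite{CW}, {\cite[Section 7]{GLS}}]\label{prop:components}
If $\kk$ is algebraically closed, the sets $\Rep(\beta,r)$ with $r$ maximal are the irreducible components of the variety of $A$-modules of dimension vector $\beta$.
\end{proposition}

From now on $r$ is maximal, and we assume:
\begin{itemize}
\item[(P)] If $Q$ has a loop at $x$, then $\beta_x$ is even.
\end{itemize}

\subsection{Cocycles}

In an extension of a module $M$ by a module $N$, the arrows act by matrices $\left(\begin{smallmatrix}N_a&z_a\\0&M_a\end{smallmatrix}\right)$ with $z_a:M_{ta}\to N_{ha}$. The relations hold exactly when
\begin{equation}\label{eq:cocycle}
N_{a'}z_a+z_{a'}M_a=0\qquad\text{whenever }\hs a=\ts a'.
\end{equation}
Let $Z$ be the space of such \emph{cocycles} $z$. Consider a family $f=(f_p)$ with one linear map $f_p:M_x\to N_x$ for each side $p$ of each vertex $x$, and put
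\[
(df)_a=f_{\hs a}M_a-N_af_{\ts a}.
\]
Substitution in \eqref{eq:cocycle} shows that $df\in Z$. Changing the vector space splitting of an extension changes $z$ by some $df$ in which the two maps at each vertex agree. Thus the usual description of $\Ext^1$ reads
\begin{equation}\label{eq:ext}
\Ext^1_A(M,N)=Z/Z_0,\qquad Z_0=\{df\mid f_p=f_{\bar p}\text{ for all }p\}.
\end{equation}

\section{The Up-and-Down Graph}

For each $x\in Q_0$ take vertices $v^x_1,\dots,v^x_{\beta_x}$, said to be at \emph{level} $x$. The two sides of $x$ number them in opposite orders: the \emph{position} $|v_i^x|_p$ is $i$ for $p=(x,+)$ and $\beta_x+1-i$ for $p=(x,-)$. We write $u\le_p v$ if $|u|_p\le|v|_p$.

\begin{definition}
The \emph{up-and-down graph} $\Gamma$ has the vertices $v_i^x$. For each arrow $a$ and each $1\le i\le r(a)$, it has an edge labeled $a$ from the vertex in position $i$ on $\ts a$ to the vertex in position $\beta_{ha}+1-i$ on $\hs a$.
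\end{definition}

The four cases of \cite[Definition 2.3]{C} are the four possible pairs of signs of $\ts a$ and $\hs a$.

We call the initial vertex of such an edge a \emph{tail on $\ts a$}, and its final vertex a \emph{head on $\hs a$}. A vertex at level $x$ that is neither a tail nor a head on a side $p$ of $x$ is \emph{free on $p$}. By (G) and the rank inequality:
\begin{itemize}
\item[(O)] On each side the tails come first, then the free vertices, then the heads. No vertex is both a tail and a head on the same side.
\end{itemize}
So a vertex carries at most one end of an edge on each of its two sides. The components of $\Gamma$ are therefore paths, called \emph{strings}, and cycles, called \emph{bands}. Let $B(\Gamma)$ be the set of bands. Isomorphisms of bands are required to preserve the labels and directions of edges.

\subsection{Walks on the Graph}

If $u$ is not free on $p$, follow the edge attached to $u$ on that side, forwards if $u$ is a tail and backwards if it is a head. We arrive at a vertex $u_1$ on some side, and we let $p_1$ be the opposite side. This is a \emph{step} from $(u,p)$ to $(u_1,p_1)$. Repeating it gives the \emph{walk} $(u_n,p_n)$ from $(u_0,p_0)=(u,p)$. On a string the walk stops, and on a band it goes around forever.

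If $u$ and $v$ are both tails or both heads on $p$, they step along edges with the same label to the same side $p_1$, and
\begin{equation}\label{eq:gap}
|v_1|_{p_1}-|u_1|_{p_1}=|v|_p-|u|_p.
\end{equation}
Indeed, crossing the edges negates the difference of positions, and changing sides negates it again. The walks from $(u,p)$ and $(v,p)$ are \emph{parallel} if, for every $n\ge0$, the vertices $u_n$ and $v_n$ are both tails or both heads on $p_n$.

\begin{lemma}\label{lem:bands}\leavevmode
\begin{itemize}
\item[a.] Parallel walks lie on bands $b,b'$, and $u_n\mapsto v_n$ is an isomorphism $b\to b'$.
\item[b.] There is at most one isomorphism between two bands.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The walks never stop, so they lie on bands. By \eqref{eq:gap}, one returns to its starting vertex and side exactly when the other does. The bands thus have the same length, and their $n$-th edges have the same label and direction.

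(b) Let $\phi$ be an automorphism of a band. A reflection of a cycle either reverses an edge or exchanges the two edge ends at a vertex. The first is excluded because $\phi$ preserves directions, and the second because it preserves sides. So $\phi$ is a rotation: for some $m$, taking $m$ steps leads from $(\phi^ju,p)$ to $(\phi^{j+1}u,p)$ for all $j$. These walks are parallel, so by \eqref{eq:gap} the positions $|\phi^ju|_p$ form an arithmetic progression. It is bounded, hence constant, and $\phi$ is the identity.
\end{proof}

\begin{lemma}\label{lem:maximal}
No arrow $a$ has free vertices on both $\ts a$ and $\hs a$.
\end{lemma}

\begin{proof}
Otherwise $r(a)$ could be increased by one. This is clear if $\ts a\ne\hs a$. If $\ts a=\hs a$, the number of free vertices on this side is $\beta_{ta}-2r(a)$, which is even by (P) and so at least two.
\end{proof}

\section{Up-and-Down Modules}

Mark one edge on each band, in such a way that isomorphisms of bands preserve the marks. By Lemma \ref{lem:bands}(b), this is achieved by marking one band in each isomorphism class and transporting the mark. In \cite{C} the mark is the edge entering a chosen sink $\Theta(b)$ of $b$ on its positive side, and the choice of $\Theta$ is left open. Our convention is a way of making that choice.

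\begin{definition}
Let $\lambda\in(\kk^*)^{B(\Gamma)}$. Put $\lambda_e=\lambda_b$ if $e$ is the marked edge of $b$, and $\lambda_e=1$ for all other edges. The \emph{up-and-down module} $M_\lambda$ has the vertices at level $x$ as a basis of $(M_\lambda)_x$. An arrow $a$ sends $u$ to $\lambda_eu'$ if there is an edge $e:u\to u'$ labeled $a$, and to zero otherwise.
\end{definition}

The relations hold by (O), and $M_\lambda$ is the direct sum of the modules spanned by the components of $\Gamma$. Rescaling the basis along a band shows that moving its mark only replaces $\lambda_b$ by $\lambda_b^{\pm1}$. Our convention therefore does not change the family of modules.

\begin{proposition}\label{prop:nonsplit}
Let $L$ be the summand of $M_\lambda$ spanned by a band $b$ with marked edge $u\to u'$. Let $\zeta_b$ send $u$ to $u'$ at the label of this edge, and be zero otherwise. Then $\zeta_b$ is a cocycle with nonzero class in $\Ext^1_A(L,L)$.
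\end{proposition}

\begin{proof}
By (O), each term of \eqref{eq:cocycle} vanishes. Suppose $\zeta_b=df$ with $f_p=f_{\bar p}$ for all $p$, and let $\gamma(w)$ be the coefficient of $w$ in $f_p(w)$. For an edge $e:w\to w'$ of $b$ labeled $a$, the coefficient of $w'$ in $(df)_a(w)$ is $\lambda_e(\gamma(w')-\gamma(w))$. The unmarked edges connect all vertices of $b$ and force $\gamma$ to be constant. The marked edge then gives $0=1$.
\end{proof}

\subsection{The Theorem and Its Corollary}

\begin{theorem}\label{thm:main}
For all $\lambda,\mu\in(\kk^*)^{B(\Gamma)}$,
\[
\dim\Ext^1_A(M_\lambda,M_\mu)=\#\{(b,b')\in B(\Gamma)^2\mid b\cong b',\ \lambda_b=\mu_{b'}\}.
\]
In particular:
\begin{itemize}
\item[a.] If $\lambda_b\ne\mu_{b'}$ for all bands $b,b'$, then $\Ext^1_A(M_\lambda,M_\mu)=0$.
\item[b.] If $\Gamma$ is a single band, then $\dim\Ext^1_A(M_\lambda,M_\lambda)=1$.
\end{itemize}
\end{theorem}

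Parts (a) and (b) are \cite[Theorem 3.5]{C}. In (b) there are no free vertices, so (P) holds automatically. Before proving the theorem we recover \cite[Corollaries 3.6 and 3.8]{C}.

\begin{corollary}\label{cor:dense}
If $\kk$ is algebraically closed, the union of the $\GL(\beta)$-orbits of the modules $M_\lambda$ is dense in $\Rep(\beta,r)$. If $\Gamma$ has no bands, this union is a single open orbit.
\end{corollary}

\begin{proof}
Consider the map
\[
\psi:\GL(\beta)\times(\kk^*)^{B(\Gamma)}\to\Rep(\beta,r),\qquad (g,\lambda)\mapsto g\cdot M_\lambda.
\]
Choose $\lambda$ with distinct entries and take $M=N=M_\lambda$ in \eqref{eq:ext}. The differential of $\psi$ at $(1,\lambda)$ has image $Z_0+\sum_b\kk\zeta_b$. The classes of the $\zeta_b$ are nonzero and lie in different direct summands of $Z/Z_0$, so by Theorem \ref{thm:main} they form a basis. Hence the differential has image $Z$. Differentiating the relations shows that $Z$ contains the tangent space of $\Rep(\beta,r)$ at $M_\lambda$. Since the source of $\psi$ is smooth and irreducible,
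\[
\dim\overline{\im\psi}\ \ge\ \dim Z\ \ge\ \dim\Rep(\beta,r).
\]
Proposition \ref{prop:components} now gives density, and a dense orbit is open.
\end{proof}

\subsection{Splitting Along the Colors}

For the rest of this section, $M=M_\lambda$ and $N=M_\mu$.

\begin{lemma}\label{lem:split}
Every cocycle $z\in Z$ equals $df$ for some family $f$.
\end{lemma}

\begin{proof}
We define $f_p(u)$ for each side $p$ and each vertex $u$ at its level.
\begin{itemize}
\item[i.] If $u$ is a tail on $p$, put $f_p(u)=0$.
\item[ii.] If $u$ is a head on $p=\hs a$, write $u=M_aw$ with $w$ a multiple of a tail on $\ts a$, and put $f_p(u)=z_a(w)$.
\item[iii.] If $u$ is free on $p$ and no arrow leaves $p$, put $f_p(u)=0$. If $u$ is free on $p=\ts a$, choose $f_p(u)$ with $N_af_p(u)=-z_a(u)$.
\end{itemize}
The last choice is possible because, by Lemma \ref{lem:maximal}, no vertex is free on $\hs a$. If no arrow leaves $\hs a$, this means that $N_a$ is onto. If $a'$ leaves $\hs a$, it means that $\im N_a=\ker N_{a'}$, and $N_{a'}z_a(u)=-z_{a'}M_au=0$.

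Now $(df)_a(u)=z_a(u)$ holds by (i) and (ii) if $u$ is a tail on $\ts a$, and by (iii) if $u$ is free on $\ts a$. If $u=M_{a''}w$ is a head on $\ts a=\hs a''$, written as in (ii), then \eqref{eq:cocycle} gives
\[
(df)_a(u)=-N_az_{a''}(w)=z_aM_{a''}w=z_a(u).\qedhere
\]
\end{proof}

\subsection{Walking in Pairs}

Let $u,v$ be vertices at level $x$, possibly equal, and let $p$ be a side of $x$. Let $E^p_{uv}$ be the family that sends $u$ to $v$ on the side $p$ and kills every other basis vector on every side. Write $[u,v]_p$ for the class of $dE^p_{uv}$. By Lemma \ref{lem:split}, these classes span $\Ext^1_A(M,N)$.

\begin{lemma}\label{lem:relations}\leavevmode
\begin{itemize}
\item[a.] $[u,v]_p=-[u,v]_{\bar p}$.
\item[b.] If $u$ is not a head on $p$ and $v$ is not a tail on $p$, then $[u,v]_p=0$.
\item[c.] If $u$ and $v$ are both tails or both heads on $p$, and they step along the edges $e$ and $e'$ respectively, then
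\[
[u,v]_p=(\mu_{e'}/\lambda_e)^{\pm1}\,[u_1,v_1]_{p_1},
\]
with exponent $+1$ for tails and $-1$ for heads.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $d(E^p_{uv}+E^{\bar p}_{uv})\in Z_0$.

The cocycle $dE^p_{uv}$ has at most two terms. One comes from the arrow entering $p$ and vanishes unless $u$ is a head on $p$. The other comes from the arrow leaving $p$ and vanishes unless $v$ is a tail on $p$. This proves (b).

For (c), take edges $e:u\to u'$ and $e':v\to v'$ labeled $a$. By (O), each of $dE^{\ts a}_{uv}$ and $dE^{\hs a}_{u'v'}$ has a single term, at the arrow $a$. These terms are $u\mapsto-\mu_{e'}v'$ and $u\mapsto\lambda_ev'$ respectively. Hence
\[
\lambda_e[u,v]_{\ts a}=-\mu_{e'}[u',v']_{\hs a}.
\]
Read in either direction and combined with (a), this is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $[u,v]_p\ne0$. The two sides give opposite orders, so by Lemma \ref{lem:relations}(a) we may assume $u\le_pv$. By Lemma \ref{lem:relations}(b), either $u$ is a head or $v$ is a tail on $p$. Since $u\le_pv$, property (O) shows that both are heads or both are tails. Take a step. Then $[u_1,v_1]_{p_1}\ne0$ by Lemma \ref{lem:relations}(c), and $u_1\le_{p_1}v_1$ by \eqref{eq:gap}. The argument repeats forever, so the two walks are parallel.

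By Lemma \ref{lem:bands} they lie on bands $b,b'$, and $v=\phi u$ for the unique isomorphism $\phi:b\to b'$. As $\phi$ matches the marked edges, going once around gives
\[
[u,v]_p=(\mu_{b'}/\lambda_b)^{\pm1}[u,v]_p,
\]
so $\lambda_b=\mu_{b'}$. The walk visits every vertex $w$ of $b$, so by Lemma \ref{lem:relations}(a) and (c) all the classes $[w,\phi w]_q$ are multiples of $[u,v]_p$. Thus $\Ext^1_A(M,N)$ is spanned by one class for each pair $(b,b')$ counted in the theorem.

Conversely, for each such pair, the summand of $M$ spanned by $b$ is isomorphic to the summand of $N$ spanned by $b'$. By Proposition \ref{prop:nonsplit}, the pair contributes a nonzero direct summand to $\Ext^1_A(M,N)$.
\end{proof}

\section{Examples}\label{sec:examples}

We close with one computation, and with two examples showing that our conventions are needed.

\begin{example}
Let $a_1,a_2:1\to2$ be the Kronecker quiver, with $a_1$ going from $(1,+)$ to $(2,-)$ and $a_2$ from $(1,-)$ to $(2,+)$. For $\beta=(2,3)$ both ranks are $2$, and $\Gamma$ is the string
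\[
v^2_1\xleftarrow{a_1}v^1_1\xrightarrow{a_2}v^2_2\xleftarrow{a_1}v^1_2\xrightarrow{a_2}v^2_3.
\]
One step gives $[v^1_1,v^1_2]_{(1,+)}=[v^2_1,v^2_2]_{(2,+)}$. On $(2,+)$ the vertex $v^2_1$ is free and $v^2_2$ is a head, so this class is zero.
\end{example}

\begin{example}
Let $Q$ have one arrow from each of $1,2$ to each of $3,4$, and no relations. Choose $\epsilon$ so that $1\to3$ and $1\to4$ enter positive sides. For $\beta=(2,2,2,2)$, the graph consists of two isomorphic squares $b,b'$. Contrary to our convention, mark $b$ on $1\to3$ and $b'$ on $1\to4$. Take $\lambda=(t,t)$ and $\mu=(t^{-1},t^{-1})$ with $t\ne\pm1$. Rescaling the basis vector at level $1$ identifies the summand of $M_\mu$ on $b'$ with the summand of $M_\lambda$ on $b$. So $\Ext^1_A(M_\lambda,M_\mu)\ne0$, although $\lambda$ and $\mu$ have no common entry.

For arbitrary marks, Theorem \ref{thm:main} still gives vanishing whenever $\lambda_b\ne\mu_{b'}^{\pm1}$ for all isomorphic $b,b'$. Part (b) does not depend on the mark.
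\end{example}

\begin{example}
Suppose that (P) fails, so that $a$ is a loop at $x$ and $\beta_x$ is odd. Then some vertex $u$ is free on $\ts a=\hs a$. Let $z_a$ send $u$ to $u$, and let $z$ be zero otherwise. This is a cocycle. It is not of the form $df$, because $(df)_a(u)$ lies in $\im N_a$ and $u$ does not. So $\Ext^1_A(M_\lambda,M_\mu)\ne0$ for all $\lambda,\mu$, and (P) is necessary for part (a). The smallest case is the simple module over $\kk[a]/(a^2)$.
\end{example}

\end{document}
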